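\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\tE}{\widetilde E}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\per}{[u^{\pm1}]}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Sp}{\mathrm{Sp}}

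\begin{document}
\title{Rational torus-equivariant cohomology theories from projective varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which normal projective varieties in characteristic 0 carry a torus-equivariant cohomology theory whose values on large representation spheres are the sections of line bundles. Every curve does. A variety of higher dimension does if and only if it is finite over a power of an elliptic curve. In particular, an abelian variety does if and only if it is isogenous to such a power.

For smooth curves and surfaces we classify the $E_\infty$ theories by their Chern classes. Rational elliptic cohomology turns out to have infinite dimensional moduli for the circle and to be unique for the 2-torus. For the 3-torus it is not determined by these classes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

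\section{Introduction.}

Greenlees \cite{Gre05} associated a rational circle-equivariant cohomology theory to an elliptic curve $A$ in characteristic 0, equipped with a coordinate. The theory is 2-periodic and multiplicative, and the homology of the sphere of the representation $\sum a_nz^n$ is the sheaf cohomology of $\cO(\sum a_nA[n])$.

Two questions are left open there. The first is whether the curve can be replaced by an abelian variety of higher dimension, with a torus in place of the circle (\cite[Sections 1 and 12]{Gre05}; see also \cite{Gre07}). The second is to classify the theories belonging to a given curve \cite[Section 16]{Gre05}. We answer the first for all normal projective varieties, and the second for $E_\infty$ theories on all smooth projective curves and surfaces.

Let $k$ be a field of characteristic 0, and let $P=k\per$ with $u$ of degree 2. Varieties are geometrically integral and of positive dimension. Let $G$ be a torus, with character group $\Lambda$ written additively. A \emph{representation} is a finite sum of non-zero characters. A \emph{theory} is a rational $G$-spectrum $E$ which is a commutative ring up to homotopy, together with a ring map $P\lra\pi_*^GE$. An \emph{$E_\infty$ theory} is an $E_\infty$-algebra over $P$ in the $\infty$-category $\Sp^G$ of $G$-spectra.

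\begin{defn}\label{type}
Let $X$ be a projective variety. A theory $E$ is of \emph{type $X$} if we are given:
\begin{enumerate}
\item an effective Cartier divisor $D_\alpha$, possibly empty, for each $\alpha\neq0$; we write $D(W)=\sum a_\alpha D_\alpha$ for $W=\bigoplus\alpha^{\oplus a_\alpha}$;
\item a representation $U$ with $D(U)$ ample;
\item for each $W$ containing $U$, a $P$-linear isomorphism
$$\tE^G_*(S^W)\cong H^0(X;\cO(D(W)))\per .$$
\end{enumerate}
The isomorphisms must be compatible with products and with inclusions of representations.
\end{defn}

This is the multiplicative form of \cite[Section 3]{Gre05}, imposed only on large representations. Ampleness says that $X$ can be recovered from the theory. If $X$ is an abelian variety, (3) follows from (1) and (2) whenever there are natural multiplicative spectral sequences $H^*(X;\cO(D(W)))\per\Rightarrow\tE^G_*(S^W)$, because ample line bundles on $X$ have no higher cohomology.

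\begin{thm}\label{main}
Let $X$ be a normal projective variety over $k$. There is a theory of type $X$, for some torus $G$, if and only if $X$ is a curve or $X$ admits a finite morphism to a power of an elliptic curve.

In that case there is an $E_\infty$ theory of type $X$ with
\begin{equation}\label{values}
\tE^G_j(S^W)\cong\bigoplus_{i\equiv j \bmod 2}H^i(X;\cO(D(W)))
\end{equation}
for every virtual representation $W$, and its modules are equivalent to the 2-periodic derived category of quasi-coherent sheaves on $X$.

In particular, an abelian variety carries a theory if and only if it is isogenous to a power of an elliptic curve.
\end{thm}

Thus there is no theory for a simple Jacobian of dimension at least 2, for a product of two non-isogenous elliptic curves, or for $\mathbb P^n$ with $n\geq2$. On the other hand, every ramified cover of $A^m$ has one. The obstruction for abelian varieties holds in every characteristic (Proposition \ref{charp}).

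The theorem follows from a more precise one. A theory of type $X$ has Chern classes $c_\alpha$. Each is a function on the formal neighbourhood of $D_\alpha$ which defines $D_\alpha$, and they are additive in $\alpha$ where the divisors meet. We call such a collection $(D_\alpha,c_\alpha)$ an \emph{arrangement} (Definition \ref{arr}).

\begin{thm}\label{class}
Let $X$ be a projective variety and $G$ a torus.

(i) Every theory of type $X$ determines an ample arrangement on $X$. Every ample arrangement comes from an $E_\infty$ theory with the values and modules described in Theorem \ref{main}.

(ii) Suppose $X$ is normal of dimension at least 2. Then every ample arrangement has the form
$$D_\alpha=\varphi_\alpha^*(e),\quad c_\alpha=\log_\omega\circ\,\varphi_\alpha\quad(0\neq\alpha\in\Lambda'),\qquad D_\alpha=\emptyset\quad(\alpha\notin\Lambda').$$
Here $\Lambda'\subseteq\Lambda$ is a sublattice, $A$ is an elliptic curve with identity $e$ and non-zero invariant differential $\omega$, and $\varphi:\Lambda'\lra\Mor(X,A)$ is an injective homomorphism whose adjoint $X\lra\Hom(\Lambda',A)$ is finite. All such data occur, and the arrangement determines them up to unique isomorphism.

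(iii) If $X$ is smooth of dimension at most 2, two $E_\infty$ theories of type $X$ with the same arrangement are equivalent.

(iv) The bound in (iii) is sharp. For any elliptic curve $A$ there are two $E_\infty$ theories of type $A^3$, with $G$ of rank 3, which have the same arrangement and are not isomorphic even as ring $G$-spectra up to homotopy.
\end{thm}

\begin{remark}
For an elliptic curve and the circle, the theories of \cite{Gre05} form a small part of the moduli, and none of them is the theory of an oriented elliptic curve. For $A\times A$ and the 2-torus there is only one $E_\infty$ theory with the usual divisors, up to rescaling $u$. See Corollary \ref{ellcor} and Remark \ref{compare}.

For the varieties not covered by (iii), we show that every $E_\infty$ theory comes from our construction (Theorem \ref{recover}), but we do not list the equivalence classes.
\end{remark}

Existence is already known when $X=\Hom(\Lambda,A)$. After Grojnowski's sheaf-valued theory \cite{Gro} and \cite{Gre05}, Barnes, Greenlees and K\c edziorek \cite{BGK} treated the $E_\infty$ structure and the modules for the circle, and Barucco \cite{Bar} constructed a rational theory for the 2-torus. Gepner and Meier \cite{GM}, following Lurie \cite{Lur}, built integral theories from oriented spectral elliptic curves; see also \cite{GLP,BK}.

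The closest classification result is that of Linskens, Meier and Neugebauer \cite{LMN}. It concerns global theories, which are given compatibly for all tori, so that the homomorphisms between tori supply a group-like structure from the outset. Here there is a single group $G$ and no structure on $X$, and the elliptic curve has to be found.

Several of our methods are borrowed. We construct theories by defining them on orbits, proving a K\"unneth theorem and stabilizing, as in \cite{GM}. The local formula (\ref{local}) is modelled on Grojnowski's. Completed coordinates and the Cousin filtration appear in \cite{Bar}. The identity $dc_{\alpha+\beta}=dc_\alpha+dc_\beta$ is an abelian relation in the sense of web geometry \cite{PP}.

There are four parts. Part 1 extracts an arrangement from a theory. Part 2 is algebraic geometry, and classifies arrangements. Part 3 constructs a theory from an arrangement. Part 4 asks when that theory is unique.

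\part{From cohomology theories to geometry.}
In Part 1, $E$ is a theory of type $X$. Only its ring structure up to homotopy is used.

\section{Sheaves from a theory.}\label{sec:sheaves}

For a sublattice $L\subseteq\Lambda$, let $H_L$ be the common kernel of its elements and let $G_L=G/H_L$. Every closed subgroup is some $H_L$. If $\alpha_1,\dots,\alpha_d$ is a basis of $L$ then $G_L\cong\prod S(\alpha_i)$, where $S(W)$ is the unit sphere of $W$. The cofibre sequences $S(\alpha)_+\lra S^0\lra S^\alpha$ therefore show that the spheres $S^W$ generate the finite $G$-spectra as a thick subcategory.

The graded ring
$$R=k\oplus\bigoplus_{n\geq1}\tE^G_0(S^{nU})$$
is the ring of sections of the powers of $\cO(D(U))$. It is finitely generated, and $\mathrm{Proj}\,R=X$. For a finite $G$-spectrum $Y$, let $\cE_j(Y)$ be the sheaf on $X$ associated to the graded $R$-module $\bigoplus_{n\geq1}\tE^G_j(S^{nU}\sm Y)$. No signs arise in permuting summands, since complex representations have connected automorphism groups.

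Then $\cE_*$ is a multiplicative homology theory with values in quasi-coherent sheaves, and $\cE_*(S^W)=\cO(D(W))\per$ for every representation $W$. For a finite $G$-complex $Y$, let $\cE^j(Y)$ be $\cE_{-j}$ of the dual of $Y_+$. These form a sheaf of graded $\cO$-algebras, and there is a natural ring map $E_G^*(Y)\lra\Gamma(X;\cE^*(Y))$.

\begin{lemma}\label{kunneth}
The product $\cE_0(S^W)\otimes_\cO\cE_*(Y)\lra\cE_*(S^W\sm Y)$ is an isomorphism. In particular $\cE_*(S^{-W})=\cO(-D(W))\per$, and $S^{-W}\lra S^0$ induces the inclusion in $\cO\per$.
\end{lemma}
\begin{proof}
Both sides are homology theories in $Y$, because $\cE_0(S^W)$ is a line bundle. They agree on representation spheres by Definition \ref{type}. The last sentence is the case $Y=S^{-W}$.
\end{proof}

Write $I_\alpha=\cO(-D_\alpha)$, and $n\alpha$ for the sum of $n$ copies of the representation $\alpha$ when it occurs inside $S(\cdot)$ or $S^{(\cdot)}$.

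\begin{lemma}\label{spheres}
We have $\cE^*(S(n\alpha))=(\cO/I_\alpha^n)\per$ and $\cE^0(S(n\alpha)\times S(n\beta))=\cO/(I_\alpha^n+I_\beta^n)$.
\end{lemma}
\begin{proof}
The dual of $S(n\alpha)_+$ is the cofibre of $S^{-n\alpha}\lra S^0$, which gives the first statement. Now smash this dual with $S^{-n\beta}\lra S^0$. The induced map is $I_\beta^n\otimes\cO/I_\alpha^n\lra\cO/I_\alpha^n$ in even degrees, and both sides vanish in odd degrees. So the cofibre has the stated sheaf in degree 0.
\end{proof}

\section{Arrangements.}

\subsection{The definition.}
\begin{defn}\label{arr}
An \emph{arrangement} on $X$ consists of an effective Cartier divisor $D_\alpha$ and an element $c_\alpha\in\varprojlim_n\Gamma(X;\cO/I_\alpha^n)$ generating the ideal of $D_\alpha$, for each $0\neq\alpha\in\Lambda$. We require that for every closed point $x$ the set
$$\Lambda_x=\{0\}\cup\{\alpha\mid x\in D_\alpha\}$$
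is a subgroup, and that $\alpha\mapsto c_\alpha$ is a homomorphism $\Lambda_x\lra\hO_x$, where $c_0=0$. The arrangement is \emph{ample} if some $D(U)$ is ample.
\end{defn}

\begin{example}\label{circle}
Let $G$ be the circle, with standard character $z$. Sorting the points by the subgroup $\Lambda_x=s\Z$, we see that an arrangement is a sequence of disjoint effective divisors $D\langle s\rangle$, $s\geq1$, with a generator $c_s$ of the ideal of each in the completion along it. We have $D_{z^n}=\sum_{s|n}D\langle s\rangle$, and $c_{z^n}=(n/s)c_s$ along $D\langle s\rangle$. On a curve, the arrangement is ample as soon as some $D\langle s\rangle$ is non-empty.
\end{example}

\begin{example}\label{elliptic}
Let $(\Lambda',A,\omega,\varphi)$ be as in Theorem \ref{class}(ii). Write $\log_\omega$ for the formal function at $e$ which vanishes there and has differential $\omega$. It is a homomorphism to the additive formal group, so the formulae in the theorem define an arrangement. If $U$ is the sum of a basis of $\Lambda'$, then $\cO(D(U))$ is the pullback of an ample bundle along a finite map, so the arrangement is ample.
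\end{example}

\subsection{Chern classes.}
Let $y_\alpha\in H^2(\C P^{n-1};\Q)$ be the first Chern class of the line bundle $(S(n\alpha)\times\alpha)/G$ over $S(n\alpha)/G=\C P^{n-1}$. Since $E$ is rational, the quotient map pulls $y_\alpha$ back to a class in $E_G^2(S(n\alpha))$. By Lemma \ref{spheres}, the classes $uy_\alpha$ define an element $c_\alpha\in\varprojlim_n\Gamma(X;\cO/I_\alpha^n)$.

\begin{prop}\label{chern}
The pairs $(D_\alpha,c_\alpha)$ form an ample arrangement.
\end{prop}
\begin{proof}
The map $(v,w)\mapsto(w/|w|,v/w)$ identifies $S(2\alpha)/S(\alpha)$ with $S(\alpha)_+\sm S^2$, where $G$ acts trivially on $S^2$. Under this identification the quotient map to $\C P^1/\C P^0=S^2$ is the projection. Hence
$$I_\alpha/I_\alpha^2=\cE^0(S(2\alpha),S(\alpha))$$
is free over $\cO/I_\alpha$ on the image of $uy_\alpha$. By Nakayama's lemma, $c_\alpha$ generates the ideal of $D_\alpha$.

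Complex conjugation identifies the unit spheres belonging to $\alpha$ and $-\alpha$, and changes the sign of the Chern class. So $D_{-\alpha}=D_\alpha$ and $c_{-\alpha}=-c_\alpha$.

If $\gamma=\alpha+\beta\neq0$, the tensor product is a $G$-map $S(n\alpha)\times S(n\beta)\lra S(n^2\gamma)$. It covers the Segre map, which pulls $y_\gamma$ back to $y_\alpha+y_\beta$. By Lemma \ref{spheres} we obtain a map of $\cO$-algebras
$$\cO/I_\gamma^{n^2}\lra\cO/(I_\alpha^n+I_\beta^n)$$
taking $c_\gamma$ to $c_\alpha+c_\beta$. The case $n=1$ gives $D_\alpha\cap D_\beta\subseteq D_\gamma$. Letting $n$ grow gives $c_\gamma=c_\alpha+c_\beta$ in $\hO_x$ for $x\in D_\alpha\cap D_\beta$.
\end{proof}

\part{Arrangements in dimension at least two.}
In Part 2 we prove Theorem \ref{class}(ii). Fix an ample arrangement on a normal projective variety $X$ of dimension at least 2, with function field $K$, and put
$$\cS=\{\alpha\neq0\mid D_\alpha\neq\emptyset\}.$$
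Until Subsection \ref{finish} we assume that $k$ is algebraically closed.

\section{Fibrations and differentials.}

\subsection{The fibrations.}
\begin{lemma}\label{fib}
For $\alpha\in\cS$ there is a morphism $f_\alpha:X\lra C_\alpha$ onto a smooth projective curve, with $f_{\alpha*}\cO=\cO$, such that the support of $D_\alpha$ is the preimage of a finite set $\Delta_\alpha$. Furthermore $c_\alpha=f_\alpha^*z_\alpha$ for a formal function $z_\alpha$ at $\Delta_\alpha$.
\end{lemma}
\begin{proof}
The principal parts $c_\alpha^{-j}$, $j\geq1$, are linearly independent sections of $\cO(\infty D_\alpha)/\cO$. Since $H^1(X;\cO)$ is finite dimensional, some combination $c_\alpha^{-n}+\sum_{j<n}a_jc_\alpha^{-j}$ with $n\geq1$ is the principal part of a section $g$ of $\cO(nD_\alpha)$. The sections $1$ and $g$ generate this line bundle, so $g$ is a morphism $X\lra\mathbb P^1$ with $g^*(\infty)=nD_\alpha$. Let $f_\alpha$ be its Stein factorization. The last statement is the theorem on formal functions.
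\end{proof}

We call $\alpha,\beta\in\cS$ \emph{independent} if $(f_\alpha,f_\beta):X\lra C_\alpha\times C_\beta$ is surjective. Equivalently, non-zero rational 1-forms pulled back from the two curves are linearly independent over $K$. In that case every fibre of $f_\alpha$ meets every fibre of $f_\beta$, so $D_\alpha\cap D_\beta\neq\emptyset$ and $\beta\neq-\alpha$.

If $\alpha$ and $\beta$ are not independent they give the same fibration, since $k(C_\alpha)$ and $k(C_\beta)$ are algebraically closed in $K$. The ample divisor $D(U)$ is not supported in fibres of a single fibration. So every element of $\cS$ is independent of some other.

\subsection{Chern classes have rational differentials.}
Since $X$ is normal, each $\hO_x$ is a domain. Write $\widehat K_x$ for its field of fractions. Formal functions at $x$ have differentials in $\widehat K_x\otimes_K\Omega_K$, where $\Omega_K$ is the space of rational 1-forms.

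\begin{lemma}\label{rational}
For $\alpha\in\cS$ there is a rational 1-form $\eta_\alpha$ on $C_\alpha$ whose expansion at every point of $\Delta_\alpha$ is $dz_\alpha$.
\end{lemma}
\begin{proof}
Choose $\beta$ independent of $\alpha$, so that $\gamma=\alpha+\beta\in\cS$. Choose non-zero rational forms $\xi_\alpha,\xi_\beta,\xi_\gamma$ on the three curves, and view them in $\Omega_K$. At $p\in\Delta_\alpha$ and $q\in\Delta_\beta$ write $dz_\alpha=a_p\xi_\alpha$ and $dz_\beta=b_q\xi_\beta$, where $a_p$ and $b_q$ are non-zero Laurent series.

At any point $x$ over $(p,q)$, the form $a_p\xi_\alpha+b_q\xi_\beta=dc_\gamma$ is a multiple of $\xi_\gamma$. Hence $\xi_\gamma$ lies in $K\xi_\alpha\oplus K\xi_\beta$. If $\rho\in K$ is the ratio of its two coordinates, then
$$a_p/b_q=\rho\quad\mbox{in }\widehat K_x .$$
The function $\rho$ does not depend on $p$, $q$ or $x$.

Fix $p$ and $q$, with uniformizers $s$ and $t$. Let $B$ be the local ring of $C_\alpha\times C_\beta$ at $(p,q)$. Choose $i,j$ so that $w=s^it^ja_p/b_q$ is a unit of $\widehat B=k[[s,t]]$. Then $\rho'=s^it^j\rho$ lies in $K\cap\hO_x=\cO_x$ for every $x$ over $(p,q)$. By properness, $\rho'$ lies in the stalk $M$ of $(f_\alpha,f_\beta)_*\cO$ at $(p,q)$, which is a finite $B$-module containing $B$.

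By the theorem on formal functions, $\widehat M$ embeds in $\prod_x\hO_x$, so $\rho'=w$ in $\widehat M$. Thus $\rho'$ vanishes in the completion of $M/B$, and hence $\rho'\in B$. Setting $t=0$ shows that $a_p$ is the expansion of a rational function on $C_\alpha$, and the same holds for $b_q$ on $C_\beta$. These functions satisfy $a_p=\rho b_q$ in $K$, so $a_p$ does not depend on $p$. Take $\eta_\alpha=a_p\xi_\alpha$.
\end{proof}

Put $\theta_\alpha=f_\alpha^*\eta_\alpha\in\Omega_K$. This is non-zero, and equals $dc_\alpha$ at every point of $D_\alpha$. Elements $\alpha,\beta\in\cS$ are independent if and only if $\theta_\alpha\wedge\theta_\beta\neq0$. In that case, working at a point of $D_\alpha\cap D_\beta$, we find
\begin{equation}\label{additive}
m\alpha+n\beta\in\cS\quad\mbox{and}\quad\theta_{m\alpha+n\beta}=m\theta_\alpha+n\theta_\beta\qquad\mbox{for }(m,n)\neq(0,0).
\end{equation}
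Elements $m\alpha+n\beta$ with different slopes $(m:n)$ are therefore independent.

\subsection{Almost all the curves have genus one.}
\begin{lemma}\label{genusone}
Let $\alpha,\beta$ be independent, and let $\gamma=m\alpha+n\beta$. If $(m:n)$ avoids a finite set of slopes, then $\eta_\gamma$ has neither zeros nor poles. In particular $C_\gamma$ has genus one.
\end{lemma}
\begin{proof}
Consider the finitely many prime divisors of $X$ along which $\theta_\alpha$ or $\theta_\beta$ has a pole, or $\theta_\alpha\wedge\theta_\beta$ vanishes. Call them bad.

If $\eta_\gamma$ has a pole at $p$, then $\theta_\gamma$ has a pole along every component of $f_\gamma^{-1}(p)$, because the characteristic is 0. If $\eta_\gamma$ has a zero at $p$, then $\theta_\gamma$ vanishes along every component. In both cases (\ref{additive}) shows that all the components are bad.

There are only finitely many unions of bad divisors, and fibrations of different slopes have no fibre in common.
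\end{proof}

\section{The elliptic curve.}

\subsection{Uniformizations.}
A \emph{uniformization} of $\alpha\in\cS$ is an elliptic curve $A$, an invariant differential $\omega$ and a morphism $\varphi:X\lra A$, such that $\varphi^*\omega=\theta_\alpha$ and $\varphi^{-1}(e)=D_\alpha$ as sets.

The first condition implies that $\varphi$ factors through $f_\alpha$. The formal functions $z_\alpha$ and $\log_\omega\circ\,\varphi$ on $C_\alpha$ then vanish on $\Delta_\alpha$ and have the same differential. So $c_\alpha=\log_\omega\circ\,\varphi$, and $D_\alpha=\varphi^*(e)$ as divisors. Note that $-\varphi$ uniformizes $-\alpha$.

We use a standard fact in characteristic 0. Suppose $h$ is a morphism from $X$ to an abelian variety, and its image contains the origin. Then an invariant form killed by $h^*$ vanishes on the abelian subvariety $B$ generated by the image. Indeed, the sum map $X^n\lra B$ is surjective for large $n$.

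\begin{lemma}\label{unique}
Any two uniformizations of $\alpha$ are related by a unique isomorphism.
\end{lemma}
\begin{proof}
The image of $(\varphi,\varphi'):X\lra A\times A'$ contains the origin, and this map kills $\omega-\omega'$. So the image is an elliptic curve $B$. The isogenies $B\lra A$ and $B\lra A'$ have the same kernel, since both kernels have preimage $D_\alpha$ in $X$. This gives the isomorphism, which is unique because $\varphi$ is surjective.
\end{proof}

\begin{lemma}\label{sum}
If $\alpha,\beta$ are independent and are uniformized by $(A,\omega,\varphi_\alpha)$ and $(A,\omega,\varphi_\beta)$, then $(A,\omega,\varphi_\alpha+\varphi_\beta)$ uniformizes $\alpha+\beta$.
\end{lemma}
\begin{proof}
The map $\psi=\varphi_\alpha+\varphi_\beta$ pulls $\omega$ back to $\theta_{\alpha+\beta}$, so it is constant on the fibres of $f_{\alpha+\beta}$. Each such fibre contains a point $x$ of $D_\beta$. Since $\Lambda_x$ is a group containing $\beta$,
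$$x\in D_{\alpha+\beta}\iff x\in D_\alpha\iff\varphi_\alpha(x)=e\iff\psi(x)=e .$$
As $D_{\alpha+\beta}$ is a union of fibres, it equals $\psi^{-1}(e)$.
\end{proof}

\begin{lemma}\label{triple}
Let $\gamma_1,\gamma_2,\gamma_3\in\cS$ be pairwise independent with sum zero, and suppose the forms $\eta_{\gamma_i}$ have neither zeros nor poles. Then the $\gamma_i$ have uniformizations with a common target $(A,\omega)$.
\end{lemma}
\begin{proof}
We write $i$ for the subscript $\gamma_i$. The images of a point of $D_1\cap D_2\cap D_3$ make the $C_i$ into elliptic curves, with $0\in\Delta_i$. The map $X\lra C_1\times C_2\times C_3$ kills $\eta_1+\eta_2+\eta_3$, and its image has dimension at least 2. So the image is an abelian surface $B$.

The quotient $Q=(C_1\times C_2\times C_3)/B$ is an elliptic curve, to which $\eta_1+\eta_2+\eta_3$ descends as a form $\omega_Q$. The maps $q_i:C_i\lra Q$ are isogenies with $q_i^*\omega_Q=\eta_i$, and
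$$B=\{(p_1,p_2,p_3)\mid q_1(p_1)+q_2(p_2)+q_3(p_3)=0\}.$$

A point of $X$ lying on two of the divisors $D_i$ lies on the third. Putting $F_i=q_i(\Delta_i)$, we deduce
$$q_3^{-1}(-F_1-F_2)\subseteq\Delta_3,$$
and similarly for permutations of the indices. In particular $-F_1-F_2\subseteq F_3$. Since each $F_i$ contains 0, we have $-F_i\subseteq F_j$ whenever $i\neq j$. So the $F_i$ are all equal to one finite set $F$, with $-F=F$ and $F+F\subseteq F$. Thus $F$ is a subgroup and $\Delta_i=q_i^{-1}(F)$.

Take $A=Q/F$, with the form induced by $\omega_Q$ and the composites $X\lra C_i\lra A$.
\end{proof}

\begin{prop}\label{common}
There is a pair $(A,\omega)$ such that every $\alpha\in\cS$ has a unique uniformization $\varphi_\alpha$ with target $(A,\omega)$. If $\alpha,\beta$ are independent then $\varphi_{\alpha+\beta}=\varphi_\alpha+\varphi_\beta$.
\end{prop}
\begin{proof}
Let $\alpha,\beta$ be independent. By Lemma \ref{genusone}, for large $n$ we may apply Lemma \ref{triple} to
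$$\gamma_1=\beta+n\alpha,\quad\gamma_2=\beta+(n+1)\alpha,\quad\gamma_3=-\gamma_1-\gamma_2 .$$
By Lemma \ref{sum}, the resulting $(A,\omega)$ uniformizes $\alpha=\gamma_2-\gamma_1$. Subtracting $\alpha$ from $\gamma_1$ a total of $n$ times, we see that it also uniformizes $\beta$.

By (\ref{additive}) there are infinitely many different fibrations, so any two elements of $\cS$ are independent of a common third. By Lemma \ref{unique}, one pair $(A,\omega)$ serves for all of $\cS$. The maps $\varphi_\alpha$ are unique because $(A,\omega)$ has no non-trivial automorphism. The last statement is Lemma \ref{sum}.
\end{proof}

\subsection{Proof of Theorem \ref{class}(ii).}\label{finish}
Let $\Lambda'$ be the subgroup generated by $\cS$. We first extend $\varphi$ to a homomorphism on $\Lambda'$.

Call a subset of $\cS$ \emph{thin} if $\theta$ maps it into a finite union of affine $K$-lines in $\Omega_K$. By (\ref{additive}), $\cS$ is not thin, since $\Z^2\setminus0$ is not covered by finitely many lines. Say that $\lambda\in\Lambda$ \emph{acts by} $\psi\in\Mor(X,A)$ if
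$$\lambda+\gamma\in\cS\quad\mbox{and}\quad\varphi_{\lambda+\gamma}=\psi+\varphi_\gamma$$
for all $\gamma\in\cS$ outside a thin set. There is at most one such $\psi$. By Proposition \ref{common}, each $\alpha\in\cS$ acts by $\varphi_\alpha$.

Suppose $\lambda$ acts by $\psi$ and $\mu$ acts by $\chi$. Outside a thin set we have $\theta_{\mu+\gamma}=\chi^*\omega+\theta_\gamma$. Since translates of affine lines are affine lines, $\mu+\gamma$ avoids the exceptional set of $\lambda$ for $\gamma$ outside a larger thin set. So $\lambda+\mu$ acts by $\psi+\chi$. As $\cS=-\cS$, every $\lambda\in\Lambda'$ acts by some $\varphi_\lambda$, and $\varphi$ is a homomorphism.

Next let $\lambda\in\Lambda'$ be non-zero and not in $\cS$. We claim that $\varphi_\lambda$ is a constant other than $e$, so that $D_\lambda=\emptyset=\varphi_\lambda^*(e)$. Choose $\gamma$ outside the exceptional set of $\lambda$, with $\theta_\gamma\notin K\varphi_\lambda^*\omega$. If $\varphi_\lambda$ is not constant, then $\lambda+\gamma$ and $\gamma$ are independent. If $\varphi_\lambda=e$, then $D_{\lambda+\gamma}=D_\gamma$. In both cases $D_{\lambda+\gamma}$ meets $D_\gamma$, which forces $\lambda\in\cS$. This proves the claim.

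Thus $\varphi$ is injective, and the arrangement has the stated form. A curve contracted by $X\lra\Hom(\Lambda',A)$ would have degree zero on every $D_\alpha$, contradicting ampleness. So this map is finite.

All such data occur, by Example \ref{elliptic}. For any such data, the $\alpha$ with $\varphi_\alpha$ constant form a proper subgroup of $\Lambda'$. Its complement is $\cS$, which therefore generates $\Lambda'$. Uniqueness of $(A,\omega,\varphi)$ now follows from Lemma \ref{unique}, since there is at most one isomorphism between two pairs $(A,\omega)$.

Finally let $k$ be arbitrary. The arrangement extends to $X_{\bar k}$, which is normal, and the resulting $(A,\omega,\varphi)$ is defined over a finite Galois extension of $k$. Uniqueness up to unique isomorphism supplies a descent datum, and this is effective because $A$ is projective. \qed

\subsection{Abelian varieties in any characteristic.}
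For abelian varieties there is a weaker conclusion which needs no Chern classes.

\begin{prop}\label{charp}
In Definition \ref{type}, allow $k$ to be an algebraically closed field of any characteristic, and do not require $E$ to be rational. If an abelian variety $X$ carries a theory, it is isogenous to a power of an elliptic curve.
\end{prop}
\begin{proof}
Section \ref{sec:sheaves} applies unchanged. The proof of Proposition \ref{chern} still shows that $\cO(D_\alpha)$ is trivial on $D_\alpha$, and that each $\Lambda_x$ is a group.

A non-empty $D_\alpha$ is the pullback of an ample divisor on $X/B_\alpha$, where the abelian subvariety $B_\alpha$ is the reduced identity component of its stabilizer \cite[\S6]{Mum}. Triviality on $D_\alpha$ forces $X/B_\alpha$ to be a curve.

Suppose $B_\alpha\neq B_\beta$, and let $B$ be the reduced identity component of their intersection. Then $D_\alpha\cap D_\beta$ is a non-empty finite union of cosets of $B$. As a set, it equals both $D_\alpha\cap D_{\alpha+\beta}$ and $D_\beta\cap D_{\alpha+\beta}$. So $B_{\alpha+\beta}$ contains $B$ and differs from $B_\alpha$ and $B_\beta$. The curve $B_{\alpha+\beta}/B$ is then isogenous to both $X/B_\alpha$ and $X/B_\beta$.

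Hence all the curves $X/B_\alpha$ are isogenous. By ampleness $X$ is finite over a product of them, and Poincar\'e reducibility completes the proof.
\end{proof}

\part{The construction.}
In Part 3 we realize every ample arrangement. We allow more general input than existence requires, since in Part 4 we show that every $E_\infty$ theory arises in this way. We use the language of \cite{HA,SAG}, and write $C^*(\cdot)$ for the $E_\infty$-algebra of rational cochains.

\section{A cohomology theory associated to an arrangement.}\label{sec:cons}

\subsection{The input.}
Fix an ample arrangement on a projective variety $X$. A \emph{periodic structure} on $X$ is a Zariski sheaf $\bO$ of $E_\infty$-algebras over $P$, with an isomorphism $\pi_*\bO\cong\cO\per$. The \emph{trivial} one is $\cO\otimes_kP$. For an affine open $V$ we have $\pi_*\bO(V)=\cO(V)\per$. We write
$$\QCoh(\bO)=\varprojlim_V\Mod_{\bO(V)};$$
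the unit of this category is compact.

Let $\cL$ be the poset of sublattices of $\Lambda$. For $L\in\cL$ with basis $\alpha_1,\dots,\alpha_d$, put
$$Z_L=\{x\mid L\subseteq\Lambda_x\}=D_{\alpha_1}\cap\dots\cap D_{\alpha_d},$$
so that $Z_0=X$. Let $\hO_L$ and $\bO_L$ be the completions of $\cO$ and $\bO$ along $Z_L$, and let $\bO_x$ be the completion of $\bO$ at a closed point $x$. Then $\pi_*\bO_L(V)=\hO_L(V)\per$ and $\pi_*\bO_x=\hO_x\per$. The map $\alpha\mapsto c_\alpha$ is a homomorphism $L\lra\hO_L(V)$, because $\hO_L(V)$ embeds in the product of the $\hO_x$ for $x\in Z_L\cap V$.

\begin{defn}
A \emph{Chern datum} is a map of $\cL$-diagrams of rational spectra
$$\kappa:\Sigma^{-2}L_\Q\lra\Gamma(X;\bO_L)$$
which takes $\alpha\in L$ to $u^{-1}c_\alpha\in\pi_{-2}\bO_L(V)$ for every affine $V$. If $\bO$ is trivial, the formula $\alpha\mapsto u^{-1}c_\alpha$ is itself a strictly natural map. We call it the \emph{standard} Chern datum.
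\end{defn}

The algebra $C^*(BG_L)$ is free on $\Sigma^{-2}L_\Q$, naturally in $L$. So $\kappa$ amounts to natural maps of $E_\infty$-algebras $C^*(BG_L)\lra\bO_L(V)$.

\subsection{The theory.}
\begin{thm}\label{cons}
A periodic structure $\bO$ and a Chern datum $\kappa$ determine an $E_\infty$ theory $E=E(\bO,\kappa)$ of type $X$ with the given arrangement, and a symmetric monoidal equivalence $\Mod_E(\Sp^G)\simeq\QCoh(\bO)$. If $\bO$ is trivial and $\kappa$ is standard, then (\ref{values}) holds.
\end{thm}

\begin{proof}
There are four steps.

\medskip\noindent\emph{(1) Orbits.}
An orbit $Y$ is a torsor for a unique quotient $G_L$. A map of orbits $Y\lra Y'$ gives an inclusion $L'\subseteq L$, and is equivariant for $G_L\lra G_{L'}$. Writing $Y_{hG_L}$ for the Borel construction, we obtain an $\bO(V)$-algebra
$$F_V(Y)=\bO_L(V)\otimes_{C^*(BG_L)}C^*(Y_{hG_L}),$$
contravariant in $Y$ and in $V$. Since $Y_{hG_L}$ is contractible, the underlying module is the Koszul complex of $c_{\alpha_1},\dots,c_{\alpha_d}$ over $\bO_L(V)$. In particular $F_V(\mathrm{pt})=\bO(V)$ and $\pi_*F_V(S(\alpha))=(\cO/I_\alpha)(V)\per$. Extend $F_V$ to $G$-spaces so that it takes colimits to limits.

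\medskip\noindent\emph{(2) A local formula.}
For a closed point $x\in V$, write $H_x$ and $G_x$ for the groups belonging to the lattice $\Lambda_x$. We claim that for finite $G$-complexes $Y$ there is a natural equivalence
\begin{equation}\label{local}
\bO_x\otimes_{\bO(V)}F_V(Y)\stackrel{\simeq}\lra F_x(Y):=\bO_x\otimes_{C^*(BG_x)}C^*\big((Y^{H_x})_{hG_x}\big).
\end{equation}

On orbits with $L\subseteq\Lambda_x$, the map is induced by $\bO_L(V)\lra\bO_x$ and $G_x\lra G_L$. This class of orbits is closed under passing to targets of maps, and $F_x$ is the zero ring on all other orbits. So the map extends uniquely to all orbits, and then to finite complexes. It suffices to check that it is an equivalence on orbits.

For an orbit, $\pi_*F_V(Y)$ is annihilated by a power of the ideal of $Z_L$. If $x\notin Z_L$, both sides are zero. If $x\in Z_L$, the Eilenberg--Moore theorem identifies the right hand side with $\bO_x\otimes_{\bO_L(V)}F_V(Y)$. Now $\hO_x$ is flat over both $\cO(V)$ and $\hO_L(V)$, and the two tensor products agree on modules annihilated by a power of the ideal of $Z_L$. This proves the claim.

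The functors $\bO_x\otimes_{\bO(V)}(\cdot)$ jointly detect equivalences, by flatness. So (\ref{local}) shows that the $F_V(Y)$ are compatible with restriction, and define an algebra $F(Y)$ in $\QCoh(\bO)$. By Eilenberg--Moore again, $F_x$ takes products of finite complexes to tensor products. Hence so does $F$.

\medskip\noindent\emph{(3) Stabilization.}
The fibre of $\bO\lra F(S(\alpha))$ has homotopy sheaves $I_\alpha\per$, so it is invertible. Thus $F(S(\alpha))$ is dualizable. Taking products and then finite colimits, so is $F(Y)$ for every finite $Y$.

The functor $Y\mapsto F(Y)^\vee$ is symmetric monoidal and preserves finite colimits. It therefore extends to a symmetric monoidal, colimit preserving functor on based $G$-spaces, and this takes representation spheres to invertible objects. By the universal property of $G$-spectra \cite[Appendix C]{GM}, such a functor extends uniquely to a symmetric monoidal, colimit preserving functor
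$$\Phi:\Sp^G\lra\QCoh(\bO).$$
We have $\pi_*\Phi(S^W)=\cO(D(W))\per$, and $S^0\lra S^W$ induces the inclusion of $\cO$.

Let $E$ be the image of $\bO$ under the right adjoint of $\Phi$. It is an $E_\infty$ theory, and $\tE^G_*(Y)=\pi_*\Gamma(X;\Phi Y)$ for finite $G$-spectra $Y$.

\medskip\noindent\emph{(4) Properties.}
The bundle $\cO(D_\alpha)$ is trivial on $D_\alpha$, so $D_\alpha$ is nef. Fujita's theorem \cite{Fuj} states that, for an ample divisor $H$, there is an $n$ such that $\cO(nH+N)$ has no higher cohomology for any nef divisor $N$. After replacing $U$ by a multiple, the spectral sequence
$$H^*(X;\cO(D(W)))\per\Rightarrow\tE^G_*(S^W)$$
therefore collapses to $H^0$ for all $W\supseteq U$. So $E$ is of type $X$, and its sheaves are $\cE_*(Y)=\pi_*\Phi Y$.

Suppose $Y$ is a finite complex all of whose isotropy groups equal $H_L$. Passing to limits from the case of an orbit gives
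$$F_V(Y)=\bO_L(V)\otimes_{C^*(BG_L)}C^*(Y/G),$$
and pullback along $Y\lra Y/G$ is the inclusion of the second factor. Taking $Y=S(n\alpha)$ shows that $y_\alpha$ maps to $\kappa(\alpha)$. So $E$ has the given arrangement.

The functor $\Mod_E(\Sp^G)\lra\QCoh(\bO)$ induced by $\Phi$ takes the compact generators $E\sm Y$ to compact objects, and is fully faithful on them. So it is fully faithful. Suppose $N\otimes\Phi(S^{nU})$ has no global sections, in any degree, for any $n$. Inverting a homogeneous $f\in R$ shows that $N$ vanishes on the open set $X_f$, so $N=0$. Hence the functor is an equivalence.

Finally, for trivial $\bO$ and standard $\kappa$, the Koszul complex $F(S(\alpha))$ maps by a quasi-isomorphism of algebras to $(\cO/I_\alpha)\otimes P$. So $\Phi(S^W)\simeq\cO(D(W))\otimes P$ for all virtual $W$, which gives (\ref{values}).
\end{proof}

Together with Proposition \ref{chern}, this proves Theorem \ref{class}(i).

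\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Theorem \ref{class}(i) and (ii). For sufficiency we only need an ample arrangement. A curve has one by Example \ref{circle}.

Given a finite map $X\lra A^m$, choose a maximal set of its coordinates which is linearly independent in the group $\Mor(X,A)$. Every other coordinate has a non-zero multiple in their span $\Lambda$, so $X\lra\Hom(\Lambda,A)$ is still finite. Now apply Example \ref{elliptic}.

If $X$ is an abelian variety, a finite map to $A^m$ is a translate of a homomorphism with finite kernel. By Poincar\'e reducibility, one exists exactly when $X$ is isogenous to a power of $A$.
\end{proof}

\part{Uniqueness.}
In Part 4 we show that every $E_\infty$ theory of type $X$ has the form $E(\bO,\kappa)$. We then count the choices of $\bO$ and $\kappa$.

\section{Recovering the input.}

Let $E$ be an $E_\infty$ theory of type $X$. For an $E$-module $N$, let $\cE_j(N)$ now denote the sheaf associated to the $R$-module
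$$M_j(N)=\bigoplus_{n\geq1}\pi_j^G(S^{nU}\sm N).$$
Lemma \ref{kunneth} extends to all modules, since both sides preserve sums and cofibre sequences.

\begin{lemma}\label{detect}
A compact $E$-module $N$ with $\cE_*(N)=0$ is zero.
\end{lemma}
\begin{proof}
The modules $E\sm S^W$ generate the compact modules as a thick subcategory. It follows that $M_j(N')$ is finitely generated for every compact $N'$. By Lemma \ref{kunneth}, it also follows that $\cE_*(N\sm_EN')=0$. Therefore $\pi_*^G(S^{nU}\sm N\sm_EN')=0$ for large $n$.

Take $N'$ to be the dual of $N\sm G/H_+$. We find that, for large $n$, there are no non-zero $H$-equivariant module maps $N\lra S^{nU}\sm N$ of any degree.

If $N\neq0$, choose a minimal closed subgroup $H$ at which $N$ has non-zero geometric fixed points. Then the inclusion $S^{nU^H}\sm N\lra S^{nU}\sm N$ is an $H$-equivalence, and its source is $H$-equivariantly a suspension of $N$. So the identity of $N$ is $H$-equivariantly null, a contradiction.
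\end{proof}

\begin{thm}\label{recover}
There are a periodic structure $\bO$ and a Chern datum $\kappa$ for the arrangement of $E$, such that $E\simeq E(\bO,\kappa)$.
\end{thm}
\begin{proof}
\emph{The periodic structure.}
A homogeneous $f\in R$ of degree $n\geq1$ is a module map $E\lra S^{nU}\sm E$. Its telescope is the finite localization of $E$ away from the cofibre of $f$, so it is an idempotent $E_\infty$-algebra over $E$. If $X_g\subseteq X_f$, then a power of $g$ is a multiple of $f$. Hence the telescope depends only on $V=X_f$, and we call it $E_V$. It is functorial in $V$, because maps of idempotent algebras are unique when they exist. We have
$$E_V\sm_EE_{V'}=E_{V\cap V'}\quad\mbox{and}\quad\pi_*^G(E_V\sm_EN)=\cE_*(N)(V).$$
Put $\bO(V)=E_V^G$, so that $\pi_*\bO(V)=\cO(V)\per$.

If an $E_V$-module $N$ has $\pi_*^GN=0$, then $\pi_*^G(S^W\sm N)=0$ for all $W$ by Lemma \ref{kunneth}, so $N=0$. Thus $E_V$ is a compact generator, and $\Mod_{E_V}(\Sp^G)\simeq\Mod_{\bO(V)}$ as symmetric monoidal categories \cite[7.1.2.7]{HA}.

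Let $N$ be the smash product over $E$ of the cofibres of $f_1,\dots,f_m$. Its sheaves vanish on each $X_{f_i}$. If these open sets cover $V$, then $E_V\sm_EN=0$. If they cover $X$, then $N=0$ by Lemma \ref{detect}. The fibre of the map from $E$ to the \v Cech limit of the $E_{X_{f_i}}$ is built from suspensions of $N$ by virtual representations. So $V\mapsto E_V$ is a sheaf on the basis of open sets $X_f$, and its global sections are $E$.

Consequently $\bO$ is a periodic structure. The functor $Y\mapsto(E_V\sm Y)_V$ is a symmetric monoidal, colimit preserving functor $\Phi':\Sp^G\lra\QCoh(\bO)$, and its right adjoint takes $\bO$ to $E$.

\medskip\noindent\emph{The Chern datum.}
For a $G$-space $Y$, let $F'_V(Y)$ be the algebra of equivariant maps from $Y_+$ to $E_V$. The module $E_V\sm S^{\infty\alpha}$ is the localization of $\bO(V)$ away from $D_\alpha$, as one sees on homotopy groups. Since $EG_L\simeq\prod S(\infty\alpha_i)$, the module $E_V\sm(EG_L)_+$ is the local cohomology of $\bO(V)$ along $Z_L$. Its dual is the completion, so
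$$F'_V(EG_L)\simeq\bO_L(V).$$
This is natural in $L$ and $V$, by the universal property of completion. The maps $EG_L\lra BG_L$ now give natural algebra maps $C^*(BG_L)\lra\bO_L(V)$. By the definition of $c_\alpha$, they form a Chern datum $\kappa$.

\medskip\noindent\emph{The comparison.}
Let $F$ and $\Phi$ be the functors built from $(\bO,\kappa)$ in Section \ref{sec:cons}. For an orbit $Y$ with lattice $L$, the space $EG_L\times Y$ maps to $EG_L$ and to $Y_{hG_L}$, compatibly over $BG_L$. This gives a natural map of $\bO(V)$-algebras
$$F_V(Y)\lra F'_V(EG_L\times Y)\simeq F'_V(Y),$$
which extends to finite complexes.

For $Y=S(\alpha)$, both sides have homotopy $(\cO/I_\alpha)(V)\per$, so the map is an equivalence. Both functors take finite products to tensor products. So the map is an equivalence on all orbits, and hence on all finite complexes. By the uniqueness in the universal property of $\Sp^G$ we have $\Phi\simeq\Phi'$, and therefore $E\simeq E(\bO,\kappa)$.
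\end{proof}

\section{Curves and surfaces.}

In this section $X$ is smooth and projective of dimension $d$, with an ample arrangement.

\subsection{Two vanishing results.}
\begin{lemma}\label{formal}
If $d\leq2$, every periodic structure on $X$ is equivalent to the trivial one.
\end{lemma}
\begin{proof}
It suffices to find a map $\cO\lra\tau_{\geq0}\bO$ of sheaves of $E_\infty$-algebras over $k$ which induces the identity on $\pi_0$, since its $P$-linear extension is then an equivalence. We lift through the Postnikov tower. Its stages are square-zero extensions by $\Sigma^{2j}\cO$ for $j\geq1$ \cite[\S7.4.1]{HA}. In characteristic 0 the cotangent complex of $\cO$ is $\Omega_X$. So the obstructions lie in $\Ext^{2j+1}(\Omega_X,\cO)=H^{2j+1}(X;\Omega_X^\vee)$, which is zero.
\end{proof}

For an $\cL$-diagram $M$ of rational vector spaces, put
$$T^i(M)=\Ext^i_\cL\big(M(L),R\Gamma(X;\hO_L)\big),$$
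computed in the derived category of $\cL$-diagrams. It vanishes for $i<0$. For the trivial periodic structure we have $\Gamma(X;\bO_L)=\prod_j\Sigma^{2j}R\Gamma(X;\hO_L)$, so homotopy classes of maps out of $\Sigma^{-2}L_\Q$ form the group $\prod_{j\geq0}T^{2j}(L_\Q)$. The component in $T^0$ is the effect on homotopy sheaves, which the arrangement prescribes. Thus
\begin{equation}\label{data}
\{\mbox{Chern data on the trivial structure}\}/\mbox{homotopy}\;\cong\;\prod_{j\geq1}T^{2j}(L_\Q).
\end{equation}

\begin{lemma}\label{vanish}
If $M(0)=0$, then $T^i(M)=0$ for $i\geq d$.
\end{lemma}
\begin{proof}
Let $\Gamma_L$ be the local cohomology complex of $\cO$ with support in $Z_L$. It is contravariant in $L$, and $R\Hom_X(\Gamma_L,\cO)=R\Gamma(X;\hO_L)$ by Greenlees--May duality \cite{GMay}. Hence
$$T^i(M)=\Ext^i_X(N,\cO),\quad\mbox{where }N=M\otimes_\cL\Gamma_\bullet$$
is the homotopy coend.

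For any point $\xi$ of the scheme $X$, define $\Lambda_\xi$ as for closed points, and let $\Gamma_\xi$ be the local cohomology complex of $\cO_{X,\xi}$ at $\xi$. Since $X$ is smooth, $\Gamma_\xi$ is a quasi-coherent sheaf placed in cohomological degree $\mathrm{codim}\,\xi$. Now $\Gamma_L\otimes\Gamma_\xi$ is $\Gamma_\xi$ if $L\subseteq\Lambda_\xi$, and zero otherwise. As a functor of $L$, this is $\Gamma_\xi$ times the functor represented by $\Lambda_\xi$. So
$$N\otimes\Gamma_\xi\simeq M(\Lambda_\xi)\otimes_\Q\Gamma_\xi .$$

The filtration of $N$ by codimension of support \cite[Chapter IV]{Har} is finite, and its $c$th layer is the sum of these objects over the points of codimension $c$. The generic point has $\Lambda_\xi=0$, so the layer with $c=0$ vanishes. Thus $N$ is a finite extension of quasi-coherent sheaves placed in degrees $c\geq1$. The Cousin complex is an injective resolution of $\cO$ of length $d$, so $\Ext^i_X(N,\cO)=0$ for $i>d-1$.
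\end{proof}

\subsection{The classification.}
\begin{proof}[Proof of Theorem \ref{class}(iii)]
By Theorem \ref{recover} and Lemma \ref{formal}, an $E_\infty$ theory of type $X$ is equivalent to $E(\cO\otimes P,\kappa)$ for some $\kappa$. By (\ref{data}) and Lemma \ref{vanish}, $\kappa$ is homotopic to the standard Chern datum.
\end{proof}

\begin{cor}\label{ellcor}
Let $A$ be an elliptic curve, and let $A\langle s\rangle$ be the divisor of points of exact order $s$.

(i) Let $G$ be the circle and $D_{z^n}=A[n]$. An $E_\infty$ theory of type $A$ is determined by a sequence $(c_s)_{s\geq1}$, where $c_s$ generates the ideal of $A\langle s\rangle$ in the completion of $\cO$ along it. Every such sequence occurs.

(ii) Let $G$ have rank 2, let $X=\Hom(\Lambda,A)$, and let $D_\alpha$ be the kernel of evaluation at $\alpha$. Up to equivalence and rescaling $u$, there is exactly one $E_\infty$ theory of type $X$ with these divisors.
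\end{cor}
\begin{proof}
Part (i) is Example \ref{circle} combined with Theorem \ref{class}(i) and (iii).

For (ii), write $\varphi_\alpha$ for evaluation at $\alpha$. An arrangement with these divisors comes from data $(\Lambda,A',\omega',\varphi')$. Let $\alpha,\beta$ be a basis. Since $\varphi'_\alpha$ and $\varphi_\alpha$ have the same zero divisor, $\varphi'_\alpha=\iota_\alpha\varphi_\alpha$ for an isomorphism $\iota_\alpha:A\lra A'$, and similarly for $\beta$. Since $\varphi'_\alpha+\varphi'_\beta$ vanishes on $D_{\alpha+\beta}$, we have $\iota_\alpha=\iota_\beta$. So $c_\gamma=\log_\omega\circ\,\varphi_\gamma$ for all $\gamma$, with $\omega=\iota_\alpha^*\omega'$. Rescaling $u$ rescales $\omega$, and the result follows from Theorem \ref{class}(i) and (iii).
\end{proof}

\begin{remark}\label{compare}
In the theory built from a coordinate $t_e$ in \cite[Section 10]{Gre05}, the generator of $H^2(BG)$ acts at the identity as $t_e/Dt$, where $Dt$ is the periodicity class. So $c_1$ is a scalar multiple of the rational function $t_e$. For the theory of an oriented elliptic curve over $P$ \cite{GM}, the orientation identifies the formal group of $A$ with the additive one, so $c_1$ is a logarithm.

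A logarithm is not the expansion of a rational function, since a function with regular differential is constant. An isomorphism of $k$-algebra $G$-spectra up to homotopy changes $c_1$ only by a scalar and an automorphism of $A$. So the two kinds of theory are never isomorphic in this sense. The problem of comparing them is mentioned in \cite[Section 1.1]{Bar}.
\end{remark}

\section{A threefold with two theories.}

It remains to prove Theorem \ref{class}(iv). Let $G$ have rank 3, and let $X=\Hom(\Lambda,A)$ with the arrangement of Example \ref{elliptic}. We use the trivial periodic structure.

Fix a primitive character $\alpha$, and write $X=A\times A^2$ with $\varphi_\alpha$ the first projection. Put $c=c_\alpha$, and let $\epsilon$ span $H^2(A^2;\cO)\cdot u$. Then
$$\pi_0\Gamma(X;\bO_{\Z\alpha})=B[[c]],\qquad B=k[\epsilon]/(\epsilon^2).$$

\begin{lemma}
There is a Chern datum $\kappa$ with $u\kappa(\alpha)=c+\epsilon c^4$.
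\end{lemma}
\begin{proof}
Let $M\subseteq L_\Q$ be the subdiagram generated by $\alpha\in\Z\alpha$. It is free on that element, so $T^2(M)=H^2(X;\hO_{\Z\alpha})$. By Lemma \ref{vanish}, $T^3(L_\Q/M)=0$. So $T^2(L_\Q)\lra T^2(M)$ is surjective, and we apply (\ref{data}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(iv)]
Let $E$ be the theory belonging to any Chern datum, and let $\widehat E$ be the function spectrum of maps from $S(\infty\alpha)_+$ to $E$. Under $\Mod_E(\Sp^G)\simeq\QCoh(\bO)$, the algebras $E\sm S^{\infty\alpha}$ and $\widehat E$ are the localization of $\bO$ away from $D_\alpha$ and its completion along $D_\alpha$. So the map
$$\pi_0^G(E\sm S^{\infty\alpha})\lra\pi_0^G(\widehat E\sm S^{\infty\alpha})$$
is the Laurent expansion $B\otimes\cO(A\setminus e)\lra B((c))$. The subring $B$ is the image of $\pi_0^GE$, because $H^1(A;\cO)$ restricts to zero on the formal neighbourhood of $e$.

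The element $y=uy_\alpha\in B[[c]]$ is the value at $\alpha$ of $u$ times the Chern datum. Up to a unit of $B$, it depends only on the ring spectrum $E$. Hence the continuous $B$-linear automorphism $\sigma$ of $B((c))$ with $\sigma(y)=-y$ depends only on the ring spectrum. We ask whether $\sigma$ preserves $B\otimes\cO(A\setminus e)$.

For the standard Chern datum, $y=c$. Then $\sigma$ is induced by inversion on $A$, so it does.

For $\kappa$ we have $y=c+\epsilon c^4$, so $\sigma(c)=-c-2\epsilon c^4$. Let $\wp\in\cO(A\setminus e)$ be an even function with a double pole at $e$. Then
$$\sigma(\wp)=\wp+2\epsilon c^4\,\frac{d\wp}{dc}.$$
The series $c^4\,d\wp/dc$ is non-zero and vanishes at $e$, so it does not lie in $\cO(A\setminus e)$. Thus $\sigma$ does not preserve the subring, and the two ring spectra are not isomorphic.
\end{proof}

\end{document}
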